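# Multi-solitons of the damped Klein–Gordon equation and balanced sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct multi-solitons of the damped nonlinear Klein–Gordon equation without any symmetry or rigidity assumption. The input is a packing of equal balls satisfying a linear balance condition. Conversely, the rescaled centres of every multi-soliton with remainder $O(1/t)$ converge to a balanced packing, and this rate is automatic for at most six solitons. It is not automatic in general: we construct a 19-soliton whose minimal distance is asymptotic to $\rho\ln t$ with $\rho<1$.

## 1. Introduction

Let $\alpha>0$, $2\le d\le5$, $p>2$ and $(d-2)p<d+2$. We consider
$$\partial_t^2u+2\alpha\partial_tu-\Delta u+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad x\in\mathbb R^d.\tag{1}$$
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$.

Fix $K\ge2$ and signs $\sigma\in\{\pm1\}^K$. For $z\in(\mathbb R^d)^K$ and a pair $e=(i,j)$ with $i<j$, put
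$$z_e=z_i-z_j,\qquad \tau_e=-\sigma_i\sigma_j,\qquad D(z)=\min_e|z_e|,\qquad S(z)=\sum_k\sigma_kQ(\cdot-z_k).$$
A *$K$-soliton* is a solution of (1), defined for large $t$, with continuous centres $z(t)$ such that $D(z(t))\to\infty$ and the *remainder*
$$\|u(t)-S(z(t))\|_{H^1}+\|\partial_tu(t)\|_{L^2}$$
tends to $0$ as $t\to\infty$. Up to relabelling, the centres are determined modulo $o(1)$. The natural length scale is a function $s(t)$, defined in Section 2, which satisfies
$$s(t)=\ln t-\tfrac{d-1}2\ln\ln t+\ln c_*+O\Big(\frac{\ln\ln t}{\ln t}\Big).\tag{2}$$

### Previous results

Feireisl [F] constructed multi-solitons on regular polygons. Côte, Martel, Yuan and Zhao [CMYZ] classified 2-solitons, and Côte, Martel and Yuan [CMY] treated $d=1$.

The most general existence theorem I know of is due to Côte and Du [CD]. It requires a symmetry group that acts transitively on the nonzero centres and determines the configuration up to similarity. They also construct collinear multi-solitons, with centres known up to $O(1)$, and show that the signs cannot all agree.

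Ishizuka determined the possible asymptotics for $K=3$ and $K=4$ [I1, I2, I3]. With two solitons of each sign, the shape is a line or a rhombus with angles in $[60^\circ,120^\circ]$. He leaves open whether non-square rhombi, or the endpoint rhombus, occur [I3]. Under a repulsivity condition, he shows that subsequential limit shapes satisfy balance equations [I3, §4]. In [I4] he proves that for $d=2$ there is no multi-soliton with one soliton of one sign and at least six of the other. This settles a conjecture of [CD] in the plane.

All the asymptotic descriptions in these works have $D(z(t))=s(t)+O(1)$.

### New results

A *packing* is a configuration $\omega\in(\mathbb R^d)^K$ with $D(\omega)=1$, together with signs $\sigma$. Its set of *contacts* is $E=\{e:|\omega_e|=1\}$. For $v\in\mathbb R^d$ and $e=(i,j)$, let $[v]_e\in(\mathbb R^d)^K$ have $v$ in place $i$, $-v$ in place $j$, and $0$ elsewhere.

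Weights $w\in\mathbb R^E$ are *admissible* if $\tau_ew_e\ge0$ for all $e\in E$. The packing is *balanced* if some admissible $w$ satisfies
$$\omega=\sum_{e\in E}w_e[\omega_e]_e,\qquad\text{that is,}\qquad \omega_k=\sum_{j:\,|\omega_j-\omega_k|=1}w_{jk}(\omega_k-\omega_j)\quad\text{for all }k.\tag{3}$$
It is *strictly balanced* if moreover all $w_e$ can be taken nonzero. A *stress* is a $w\neq0$ with $\sum_Ew_e[\omega_e]_e=0$. A packing without a stress is *stress-free*.

Symmetry is allowed but not required. A *symmetry group* is any subgroup $\Gamma\subset O(d)$, possibly trivial, that permutes the points, $\gamma\omega_k=\omega_{\gamma k}$, with $\sigma_{\gamma k}=\chi(\gamma)\sigma_k$ for a character $\chi:\Gamma\to\{\pm1\}$. Set
$$X=\{x\in(\mathbb R^d)^K:x_{\gamma k}=\gamma x_k\ \ \forall\gamma,k\},\qquad X_0=\{x\in X:\omega_e\cdot x_e=0\ \ \forall e\in E\}.$$
We use the following condition.

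> **(N)** For some symmetry group and some $\xi\in X$, the weights $w_e=\tau_e\exp(-\omega_e\cdot\xi_e)$ satisfy (3), and the quadratic form $\sum_Ew_e(\omega_e\cdot x_e)^2$ is nondegenerate on $X/X_0$.

**Theorem 1 (existence).** *Suppose that a packing $\omega$ satisfies one of the following:*

*(a) it is strictly balanced and every contact joins opposite signs;*

*(b) it is strictly balanced and stress-free;*

*(c) condition (N).*

*Then there are $z_\infty,\beta\in(\mathbb R^d)^K$ and a $K$-soliton with remainder $O(1/t)$ such that, with $s=s(t)$,*
$$z(t)=s\,\omega+\beta\ln s+z_\infty+O\Big((1+|\beta|\ln s)^3\,\frac{\ln s}{s}\Big).\tag{4}$$
*We have $\beta=0$ in case (a), and in case (c) if $\xi\in\mathbb R\omega$.*

The packing may be flexible, and it need not be isolated among balanced packings. The main theorem of [CD] is the special case of (c) with $\xi\in\mathbb R\omega$ and $\dim X/X_0=1$; see Section 7.

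We say that a $K$-soliton *has shape* $\omega$ if $\omega$ is a packing with $\sum_k\omega_k=0$ and $|z_e(t)|/D(z(t))\to|\omega_e|$ for all $e$.

**Theorem 2 (converse).** *Every $K$-soliton satisfies $D(z(t))\le s(t)+O(1)$. Its remainder is $O(1/t)$ for some choice of centres if and only if $D(z(t))=s(t)+O(1)$. Call it* regular *in that case.*

*For every regular $K$-soliton, $z(t)/\ln t$ converges as $t\to\infty$ to a balanced packing.*

*A $K$-soliton is regular in each of the following cases:*

*(i) $K\le6$;*

*(ii) $|z_e(t)|-D(z(t))\to\infty$ for all pairs of equal signs;*

*(iii) it has a shape that carries no admissible stress.*

Thus, for packings that are stress-free or have only opposite-sign contacts, balance is necessary and strict balance is sufficient for being the shape of a multi-soliton. All packings with $K\le6$ are stress-free (Lemma 9).

**Theorem 3 (the separation law is not universal).** *There is $\rho\in(0.93,1)$ such that, for all $\alpha,d,p$ as above, equation (1) has a 19-soliton with*
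$$D(z(t))=\rho\Big(\ln t-\tfrac{d-1}2\ln\ln t\Big)+c+O\Big(\frac{\ln\ln t}{\ln t}\Big)$$
*for some constant $c$. Its remainder is not $O(1/t)$ for any choice of centres.*

The next statement answers the question of [I3] and decides several cases left open in [CD].

**Corollary 4.** *After normalisation, the following are shapes of multi-solitons:*

1. *every rhombus with alternating signs and angles in $[60^\circ,120^\circ]$, endpoints included;*
2. *every star made of a negative soliton at $0$ and positive solitons at unit vectors with sum zero and mutual distances $>1$. This includes rectangles with a centre and aspect ratio in $(1,\sqrt3)$, and planar shapes with no symmetry;*
3. *every box $n_1\times\dots\times n_d$ in $\mathbb Z^d$ with at least two points and checkerboard signs;*
4. *for $d=5$, the orthoplex with three positive and two negative axes.*

*The following are not:*

5. *for any signs, the regular octahedron, icosahedron and dodecahedron, and the dodecahedron with its centre;*
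6. *for $d=4$, the four-dimensional cube with alternating signs together with its centre.*

*Finally, in every dimension, the regular $n$-gon with its centre, $n\ge7$, is a shape if and only if $n$ is even and the signs of the vertices alternate.*

I do not classify non-regular multi-solitons, nor give a general criterion when some contact has weight zero. The endpoint rhombus and item 6 show that this borderline case can go either way.

**Sources of ideas.** Section 2 adapts the modulation analysis of [CMYZ, CD], with the orthogonality condition used in [I1]. The bound $N\lesssim q$ of Lemma 6 appears in [I4] in the setting of that paper. The topological argument follows [CMM, CMYZ, CD], but here it also controls the unstable directions of the centres. The Lyapunov function of Section 6 is a variant of Ishizuka's normalised moment of inertia [I3]. Weighted networks of signed ground states were used for the stationary equation in [AMPW].

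## 2. Reduction to the centres

We use the following known facts.

- Equation (1) is locally well posed in $H^1\times L^2$, with continuous dependence on the data and the energy identity. Solutions continue as long as their norm stays bounded [BRS].
- $Q(x)$ is asymptotic to a positive multiple of $|x|^{-(d-1)/2}e^{-|x|}$, and $|\nabla Q|\lesssim Q$.
- The operator $L=-\Delta+1-f'(Q)$ has essential spectrum $[1,\infty)$ and kernel spanned by the $\partial_iQ$. It has a single negative eigenvalue $-\nu_0^2$, which is simple. The normalised eigenfunction $Y$ is radial and $|Y|\lesssim Q$. (See [CMYZ] for these two items.)
- Put $c_1=\|\partial_1Q\|_{L^2}^2$, and define $U(|y|)=(2\alpha c_1)^{-1}\int Q^p(x)Q(x+y)\,dx$ and $g=-U'$. By [CMYZ, Lemma 2.1], there is $c_*>0$ such that
$$U(r),\ g(r)=c_*r^{-\frac{d-1}2}e^{-r}\big(1+O(1/r)\big).\tag{5}$$

Let $s(t)$ solve $\dot s=g(s)$ with $s(0)$ large. Integrating and using (5) gives $t\,g(s(t))\to1$ and (2). Define
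$$V(z)=\sum_e\tau_eU(|z_e|),\qquad F(z)=-\nabla V(z)=\sum_e\tau_e\,g(|z_e|)\Big[\frac{z_e}{|z_e|}\Big]_e,$$
where the sums run over all pairs.

Write $Q_k=\sigma_kQ(\cdot-z_k)$ and $Y_k=\sigma_kY(\cdot-z_k)$. Suppose that $(u,\partial_tu)$ is close to $(S(\tilde z),0)$ and $D(\tilde z)$ is large. Then there is a unique $z$ near $\tilde z$ such that $\varepsilon=u-S(z)$ and $\eta=\partial_tu$ satisfy
$$\langle\eta+2\alpha\varepsilon,\nabla Q_k\rangle=0\qquad(1\le k\le K).\tag{6}$$
This follows from the implicit function theorem, since the derivative of (6) in $z$ is $2\alpha c_1\mathrm{Id}+o(1)$. The point $z$ depends continuously on $(u,\partial_tu)$ and is $C^1$ in time. Set
$$N=\|(\varepsilon,\eta)\|_{H^1\times L^2},\qquad D=D(z),\qquad q=U(D).$$
Then $N+|z-\tilde z|\lesssim\|(u-S(\tilde z),\partial_tu)\|_{H^1\times L^2}$. From now on we use these centres. Finally, let
$$\nu^\pm=-\alpha\pm\sqrt{\alpha^2+\nu_0^2},\qquad a_k^\pm=\langle\eta+(2\alpha+\nu^\pm)\varepsilon,Y_k\rangle.$$

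**Lemma 5.** *While $N$ is small and $D$ is large,*
$$|\dot z-F(z)|\lesssim N^2+e^{-4D/3},\qquad|\dot a^\pm-\nu^\pm a^\pm|\lesssim N^2+q.\tag{7}$$
*Moreover, there are a continuous functional $M$ of $(u,\partial_t u)$ and constants $c,C>0$ such that*
$$|M|\le CN^2,\qquad cN^2\le M+C|a^+|^2,\qquad\dot M\le-cN^2+Cq^2.\tag{8}$$

*Proof.* Put
$$G=f(S)-\sum_kf(Q_k),\qquad \mu=\sum_k\dot z_k\cdot\nabla Q_k,\qquad \Psi=-\Delta\varepsilon+\varepsilon-f(S+\varepsilon)+f(S).$$
Then
$$\partial_t\varepsilon=\eta+\mu,\qquad\partial_t\eta=-\Psi-2\alpha\eta+G.\tag{9}$$

*Interactions.* We have $\int|Q_iQ_j|^m\lesssim e^{-m'D}$ for $i\ne j$ and $0<m'<m$. Also
$$|G|\lesssim\sum_{i\ne j}|Q_i|^{p-1}|Q_j|,\qquad Q(x+y)\lesssim U(|y|)\,e^{|x|}(1+|x|)^{\frac{d-1}2}.$$
Since $p>2$, this gives $\|G\|_{L^2}\lesssim q$.

At a given point, let $A\ge B$ be the two largest of the numbers $|Q_j|$. If $|Q_k|=A$, Taylor's formula gives $|G-f'(Q_k)(S-Q_k)|\lesssim B^2$. Otherwise $|Q_k|\le B$, and both $G$ and $f'(Q_k)(S-Q_k)$ are $O(AB)$. In both cases
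$$|G-f'(Q_k)(S-Q_k)|\,|\nabla Q_k|\lesssim AB^2\le\sum_{i\ne j}|Q_iQ_j|^{3/2}.$$
An integration by parts gives $\langle f'(Q_k)(S-Q_k),\nabla Q_k\rangle=-2\alpha c_1F_k(z)$. Hence
$$\langle G,\nabla Q_k\rangle=-2\alpha c_1F_k(z)+O(e^{-4D/3}).\tag{10}$$

*Proof of (7).* Let $L_k=-\Delta+1-f'(Q_k)$. We have $|f(S+\varepsilon)-f(S)-f'(S)\varepsilon|\lesssim\varepsilon^2+|\varepsilon|^p$ and $|f'(S)-f'(Q_k)|\lesssim|S-Q_k|$. So, for $\phi=\partial_iQ_k$ or $\phi=Y_k$,
$$\langle\Psi,\phi\rangle=\langle\varepsilon,L_k\phi\rangle+O(N^2+Ne^{-3D/4}).$$
Differentiating (6) therefore gives
$$2\alpha c_1\dot z_k=-\langle G,\nabla Q_k\rangle+O\big(N^2+e^{-3D/2}+|\dot z|(N+e^{-3D/4})\big).$$
This yields first $|\dot z|\lesssim q+N^2$, and then, with (10), the first estimate. The second follows by differentiating $a_k^\pm$ and using $\nu^\pm(2\alpha+\nu^\pm)=\nu_0^2$.

*Proof of (8).* Let $\mathfrak h=\int|\nabla\varepsilon|^2+\varepsilon^2-f'(S)\varepsilon^2$. By (6), $\frac14\|\eta\|_{L^2}^2\ge c'\sum_k|\langle\varepsilon,\nabla Q_k\rangle|^2$ for some $c'>0$. By the spectral properties of $L$, the form
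$$\langle L\phi,\phi\rangle+c'|\langle\phi,\nabla Q\rangle|^2+(1+\nu_0^2)\langle\phi,Y\rangle^2$$
is coercive on $H^1$.

Take a partition $\sum_{k=0}^K\psi_k^2=1$ with $|\nabla\psi_k|\lesssim1/D$, where for $k\ge1$ the function $\psi_k$ equals $1$ on $B(z_k,D/4)$ and is supported in $B(z_k,D/2)$. Apply the coercivity to the translates of $\psi_k\varepsilon$, $k\geq1$, and note that $f'(S)=o(1)$ on the support of $\psi_0$. The localisation errors are $o(N^2)$ as $D\to\infty$. Since $\langle\varepsilon,Y_k\rangle=(a_k^+-a_k^-)/(\nu^+-\nu^-)$, we obtain
$$\mathfrak h+\tfrac12\|\eta\|_{L^2}^2\ge cN^2-C(|a^+|^2+|a^-|^2).\tag{11}$$

With $\hat f(u)=|u|^{p+1}/(p+1)$, set
$$\mathcal E=\int|\nabla\varepsilon|^2+\varepsilon^2-2\big(\hat f(S+\varepsilon)-\hat f(S)-f(S)\varepsilon\big)+\eta^2+2\alpha\varepsilon\eta+2\alpha^2\varepsilon^2 .$$
Then $|\mathcal E|\lesssim N^2$ and $\mathcal E\ge\mathfrak h+\frac12\|\eta\|_{L^2}^2-CN^3$. By (9),
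$$\dot{\mathcal E}=-2\alpha\big(\langle\Psi,\varepsilon\rangle+\|\eta\|_{L^2}^2\big)+O\big(N(|\dot z|+q)\big)=-2\alpha\big(\mathfrak h+\|\eta\|_{L^2}^2\big)+O(N^3+Nq).$$
This computation is valid in the energy space, because $\mathcal E$ is twice the energy of $u$ plus terms that are $C^1$ in time. By (7) and (11), the functional $M=\mathcal E+C_1(|a^-|^2-|a^+|^2)$ satisfies (8) when $C_1$ is large. ∎

**Lemma 6.** *Every $K$-soliton satisfies, for large $t$,*
$$N+|\dot z|\lesssim q,\qquad|\dot q|\lesssim q^2,\qquad q\gtrsim1/t,\qquad\dot z=F(z)+O(e^{-4D/3}).$$

*Proof.* The function $q$ is locally Lipschitz and $|\dot q|\lesssim q|\dot z|=o(q)$. So, for every $\delta>0$, we have $q(t')\le e^{\delta|t-t'|}q(t)$ for large $t,t'$.

By (8), $\dot M\le-c'M+Cq^2$ for some $c'>0$. Integrating forward gives $M\le Cq^2$, hence $N^2\lesssim q^2+|a^+|^2$. Then (7) gives $\frac d{dt}|a^+|^2\ge\nu^+|a^+|^2-Cq^2$. As $a^+$ is bounded, integrating from $+\infty$ gives $|a^+|\lesssim q$.

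Thus $N\lesssim q$. The other claims follow from (7) and from $|\frac d{dt}q^{-1}|\lesssim1$. ∎

## 3. A shooting lemma

Fix a symmetry group and let $n=\dim X$. In Sections 3, 4 and 7, a prime on a function denotes $d/ds$. Consider the differential inequality
$$|z'-F(z)/g(s)|\le s^{-3}.\tag{12}$$

A *tube* is a $C^1$ family, for large $s$, of diffeomorphisms $y\mapsto Z(s,y)$ from a neighbourhood of $[-1,1]^n$ onto open subsets of $X$, such that $D(Z(s,y))\ge4s/5$ on the cube.

The coordinate $y_j$ is *outgoing* if, for all large $s$, we have $(y_j^2)'>0$ whenever a curve $z=Z(s,y(s))$ satisfies (12) at a point of the cube with $|y_j|=1$. It is *incoming* if instead $(y_j^2)'<0$ at all such points.

**Lemma 7.** *If every coordinate of a tube is incoming or outgoing, there is a $K$-soliton whose centres satisfy (12) and lie in $Z(s(t),[-1,1]^n)$ for all large $t$.*

*Proof.* Let $n_+$ be the number of outgoing coordinates. Let $\mathcal B$ be the closed unit ball of $\{a\in\mathbb R^K:a_{\gamma k}=a_k\ \forall\gamma,k\}$, and put $\mathcal P=[-1,1]^{n_+}\times\mathcal B$. Fix $t_0$ large and $s_0=s(t_0)$.

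Given $(y^+,a)\in\mathcal P$, complete $y^+$ to $y$ by setting the incoming coordinates to $0$. At time $t_0$ take $z=Z(s_0,y)$ and $\varepsilon=0$. Take for $\eta$ the unique element of $\operatorname{span}\{Y_k,\partial_iQ_k\}$ with
$$\langle\eta,\nabla Q_k\rangle=0,\qquad\langle\eta,Y_k\rangle=e^{-3s_0/4}a_k.$$
The Gram matrix of this family is uniformly invertible. So $M(t_0)<C_0e^{-3s_0/2}$ with $C_0>0$ independent of $t_0$.

The data satisfy $u(\gamma x)=\chi(\gamma)u(x)$, and likewise for $\partial_tu$. The flow preserves this property. By uniqueness of the decomposition, $z(t)\in X$ and $a^+_{\gamma k}=a^+_k$.

Let $T$ be the supremum of the times up to which
$$y\in[-1,1]^n,\qquad|a^+|\le e^{-3s/4},\qquad M\le C_0e^{-3s/2}.$$
Up to time $T$, (8) gives $N\lesssim e^{-3s/4}$, and we have $q\lesssim e^{-4s/5}$. So the solution and its decomposition continue past $T$ if $T<\infty$. By (7), $|\dot z-F(z)|\lesssim e^{-16s/15}$, which implies (12) if $t_0$ is large.

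When $M=C_0e^{-3s/2}$, (8) gives $\frac d{dt}(e^{3s/2}M)\le-c'C_0+o(1)<0$. Hence neither this bound nor an incoming face is ever reached. When $|a^+|=e^{-3s/4}$, (7) gives $\frac d{dt}(e^{3s/2}|a^+|^2)=2\nu^++o(1)>0$.

Therefore $T$ is the first time at which $(y^+,e^{3s/4}a^+)$ reaches $\partial\mathcal P$, and the crossing is transversal. Suppose that $T<\infty$ for all data in $\mathcal P$. By transversality and continuity of the flow, $T$ is continuous on $\mathcal P$ and equals $t_0$ on $\partial\mathcal P$. The exit point then defines a retraction of $\mathcal P$ onto $\partial\mathcal P$, contradicting Brouwer's theorem. So $T=\infty$ for some data. ∎

## 4. Proof of Theorem 1

We prove a more general statement, which allows some distances below $1$ provided that the corresponding forces cancel.

**Proposition 8.** *Let $\omega$ be a signed configuration with a symmetry group $\Gamma$ and $D(\omega)>4/5$. Suppose that the pairs are partitioned into $\Gamma$-invariant sets $E,E_0,E_1$ such that:*

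- *$|\omega_e|=1$ on $E$, and (N) holds for this $\Gamma$ and this $E$;*
- *$|\omega_e|>1$ on $E_1$;*
- *the terms of $F(z)$ indexed by $E_0$ sum to zero for all $z$ in an open cone of $X$ containing $\omega$.*

*Then there is a $K$-soliton satisfying (4). We have $\beta=0$ if $\xi\in\mathbb R\omega$, or if the form $\sum_Ew_e|P_ex_e|^2$ is nonnegative on $X$. Here $P_e$ is the orthogonal projection onto $\omega_e^\perp$.*

*Proof.* **Step 1: linear algebra.** The symmetric operators
$$Hx=\sum_Ew_e(\omega_e\cdot x_e)[\omega_e]_e,\qquad\Lambda x=\sum_Ew_e[P_ex_e]_e$$
commute with the action of $\Gamma$, so they preserve $X$. Let $X_1$ be the orthogonal complement of $X_0$ in $X$. By (N), $H$ is an automorphism of $X_1$.

Let $\Pi$ be the orthogonal projection of $(\mathbb R^d)^K$ onto $X_0$, and let $\Lambda_0=\Pi\Lambda|_{X_0}$, which is symmetric. By definition of $X_0$,
$$\Pi[\omega_e]_e=0\qquad(e\in E).\tag{13}$$

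Adding an element of $X_0$ to $\xi$ does not change $w$. So we may assume that $\beta:=\Pi\Lambda\xi$ lies in $\ker\Lambda_0$.

If $\xi\in\mathbb R\omega$, then $\Lambda\xi=0$, no change is needed, and $\beta=0$. If $\Lambda\ge0$ on $X$, then $\Lambda\beta\cdot\beta=0$ forces $\Lambda\beta=0$, and hence $|\beta|^2=\xi\cdot\Lambda\beta=0$.

**Step 2: fast and slow equations.** Write
$$z=s\omega+x,\qquad x=\xi+\beta\ln s+v+\zeta,\qquad v\in X_1,\quad\zeta\in X_0,$$
with $|v|,|\zeta|\le1$. Put $m=1+|\beta|\ln s$, so that $|x|\lesssim m$. For $e\in E$,
$$|z_e|=s+\omega_e\cdot\xi_e+\omega_e\cdot v_e+O\Big(\frac{m^2}s\Big),\qquad\frac{z_e}{|z_e|}=\omega_e+\frac{P_ex_e}s+O\Big(\frac{m^2}{s^2}\Big).$$
By (5),
$$\tau_e\,\frac{g(|z_e|)}{g(s)}=w_e\big(1-\omega_e\cdot v_e+O(|v|^2+m^2/s)\big).$$
The pairs in $E_0$ contribute nothing to $F/g(s)$, and those in $E_1$ contribute $O(e^{-cs})$.

Insert these expansions in (12), with $z'=\omega+\beta/s+v'+\zeta'$. Projecting onto $X_1$ and using (3) gives
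$$v'=-Hv+O(|v|^2+m^2/s).\tag{14}$$
When we project onto $X_0$, all multiples of $[\omega_e]_e$ disappear by (13), including those that come from error terms. So
$$\beta+s\zeta'=\Pi\Lambda x+O(m|v|+m^3/s).$$
Since $\Pi\Lambda x=\beta+\Lambda_0\zeta+O(|v|)$, we get
$$s\zeta'=\Lambda_0\zeta+O(m|v|+m^3/s).\tag{15}$$

**Step 3: the tube.** Let $v_i$ and $\zeta_j$ now denote coordinates in orthonormal eigenbases of $H|_{X_1}$ and $\Lambda_0$, with eigenvalues $\kappa_i\ne0$ and $\lambda_j$. Choose $\frac12<\theta_0<\theta_1<1$ so that no $\lambda_j$ lies in $(-1,-\theta_0]$.

Take $s^{\theta_1}v_i$ and $s^{\theta_0}\zeta_j$ as the coordinates of a tube. In this tube $D(z)\ge4s/5$ for large $s$, and (14) and (15) give
$$(s^{\theta_1}v_i)'=-\kappa_i\,s^{\theta_1}v_i+o(1),\qquad s\,(s^{\theta_0}\zeta_j)'=(\lambda_j+\theta_0)\,s^{\theta_0}\zeta_j+o(1).$$
So every coordinate is incoming or outgoing, and Lemma 7 provides a $K$-soliton in the tube.

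**Step 4: the rate.** Since $\theta_1>\frac12$, (14) reads $v_i'+\kappa_iv_i=O(m^2/s)$. Integrate forward if $\kappa_i>0$, and from infinity if $\kappa_i<0$. This gives $v=O(m^2/s)$.

Then (15) gives $(s^{-\lambda_j}\zeta_j)'=O(m^3s^{-2-\lambda_j})$. If $\lambda_j>-\theta_0$, then $s^{-\lambda_j}\zeta_j\to0$, and integration from infinity gives $\zeta_j=O(m^3/s)$. If $\lambda_j\le-1$, forward integration gives $\zeta_j=O(m^3\ln s/s)$. This is (4), with $z_\infty=\xi$. ∎

*Proof of Theorem 1.* We first show that (a) and (b) imply (N) with $\Gamma$ trivial. Let $Rx=(\omega_e\cdot x_e)_{e\in E}$, so that (3) reads $R^{\mathsf T}w=\omega$.

In case (b), $R$ is onto. So we can solve $(R\xi)_e=-\ln|w_e|$. The form in (N) becomes $\sum w_eh_e^2$ on $X/X_0\simeq\mathbb R^E$, which is nondegenerate.

In case (a), all $w_e$ are positive. Hence $\sum_E(e^{-h_e}+w_eh_e)$ is coercive, and it attains its minimum over $h\in\operatorname{ran}R$ at some $h=R\xi$. The Euler–Lagrange equation says that the weights $e^{-h_e}$ also satisfy (3). With these weights, the form in (N) is positive definite on $X/X_0$, and $\Lambda\ge0$.

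Now apply Proposition 8 with $E$ the set of contacts and $E_0=\emptyset$. By Step 2, $D=s+O(1)$. Lemma 6 then gives $N\lesssim q\lesssim1/t$. ∎

## 5. Proof of Theorem 3

In a regular hexagon of positive solitons around a negative one, the nearest-neighbour forces cancel exactly, whatever the radius. We let an outer ring pull such a hexagon apart.

Identify $\mathbb R^2\times\{0\}$ with $\mathbb C$. For $\psi\in(\frac{5\pi}{12},\frac\pi2)$, put
$$\varphi=\tfrac{5\pi}6-\psi\in(\tfrac\pi3,\tfrac{5\pi}{12}),\qquad r_A=2\sin\psi,\qquad r_B=2\sin\varphi,\qquad\rho=r_A-1\in(0.93,1).$$
Let $\omega$ consist of the origin and the points
$$A_j=r_Ae^{ij\pi/3},\qquad B_j=r_Be^{i(j\pi/3+\pi/6)},\qquad C_j=\rho\,e^{ij\pi/3}\qquad(j\in\mathbb Z/6\mathbb Z).$$
The $A_j$ and $C_j$ are positive. The $B_j$ and the origin are negative.

Let $\Gamma$ be the product of $O(d-2)$ and the dihedral group of the hexagon, with $\chi=1$. Then $X$ is three-dimensional and is parametrised by the three radii. By the law of sines, the triangle $0A_0B_0$ has $|A_0-B_0|=1$, angle $\varphi$ at $A_0$ and angle $\psi$ at $B_0$.

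**The pairs.** Let $E$ consist of the twelve ring edges $A_jB_j$, $A_jB_{j-1}$ and the six spokes $A_jC_j$. These have length $1$. Let $E_0$ consist of the pairs $0C_j$ and $C_jC_{j+1}$, of length $\rho$.

All other pairs have length $>1$. Indeed,
$$|A_0-A_1|=|A_0|=r_A,\quad|B_0-B_1|=|B_0|=r_B,\quad|C_0-B_0|=2\sin\tfrac\varphi2,\quad|C_0-C_2|=\sqrt3\rho$$
all exceed $1$, and the distance between points of two given concentric circles increases with the angle between them.

**Cancellation.** Let $z\in X$ have inner radius $r>0$. The $E_0$-force on the origin vanishes by symmetry. On a vertex of the inner hexagon it is radial and equals $g(r)-2g(r)\cos\frac\pi3=0$.

**Balance.** Give weight $w_1$ to the ring edges and $w_2$ to the spokes. At $C_j$, $B_j$ and $A_j$, equation (3) reads
$$\rho=-w_2,\qquad r_B=2w_1\cos\psi,\qquad r_A=2w_1\cos\varphi+w_2.$$
The first two equations give $w_2<0<w_1$, as the signs require. The third becomes
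$$(4\sin\psi-1)\cos\psi-\sin\big(\tfrac{5\pi}3-2\psi\big)=0.$$
At $\psi=\frac{5\pi}{12}$ the left side equals $(2\sin\psi-1)\cos\psi>0$. At $\psi=\frac\pi2$ it equals $-\frac{\sqrt3}2$. Fix a root in between. (Numerically, $\rho\approx0.958$.)

**Condition (N).** For $x\in X$, the number $\omega_e\cdot x_e$ takes one value $h_1$ on the ring and one value $h_2$ on the spokes. Varying the radius of the $B_j$ changes only $h_1$, at rate $\cos\psi\ne0$. Varying the radius of the $C_j$ changes only $h_2$. So $x\mapsto(h_1,h_2)$ is onto. Hence $\xi$ exists, and the form $12w_1h_1^2+6w_2h_2^2$ is nondegenerate on $X/X_0$.

On the spokes, $P_ex_e=0$ for $x\in X$. So $\sum_Ew_e|P_ex_e|^2\ge0$ on $X$.

Proposition 8 now gives a 19-soliton with $z(t)\in X$ and $z=s\omega+z_\infty+O(\ln s/s)$. Its minimal distance is the inner radius, which equals $\rho s+\text{const}+O(\ln s/s)$. The claim about the remainder follows from the first part of Theorem 2, proved next. ∎

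## 6. Proof of Theorem 2

By Lemma 6, $q\gtrsim1/t\asymp U(s)$, so $D\le s+O(1)$. Also, $D=s+O(1)$ is equivalent to $q\lesssim1/t$.

### 6.1. The two definitions of regularity agree

If $q\lesssim1/t$, then $N\lesssim1/t$ by Lemma 6.

Conversely, suppose that $N\lesssim1/t$ but $t_nq(t_n)\to\infty$ for some $t_n\to\infty$. Pass to a subsequence along which a fixed index $k$ belongs to a closest pair and, for $j\ne k$, the limits
$$m_j=\lim\frac{U(|z_j-z_k|)}q,\qquad n_j=\lim\frac{z_j-z_k}{|z_j-z_k|}$$
exist. Some $m_j$ equals $1$. If $m_j>0$, then $|z_j-z_k|=D+O(1)$, so the corresponding directions $n_j$ are distinct.

On $[t_n,t_n+1]$ the centres move by $o(1)$. Uniformly on this interval, and locally uniformly in $x$, the asymptotics of $Q$ give
$$\frac{G(t,z_k(t_n)+x)}{q(t_n)}\longrightarrow c\,Q^{p-1}(x)\sum_{j\neq k}\sigma_jm_je^{n_j\cdot x}$$
with $c>0$. The limit is not identically zero, because distinct exponentials are linearly independent.

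Now test the second equation of (9) against $\phi(\cdot-z_k(t_n))$, with $\phi\in C_c^\infty$, and integrate over $[t_n,t_n+1]$. All terms except the one containing $G$ are $O(1/t_n)=o(q(t_n))$. So the limit above vanishes, a contradiction.

### 6.2. Convergence to a balanced packing

Assume $D=s+O(1)$. Put $x=z/s$ and $\lambda=\ln s$. In this subsection a prime denotes $d/d\lambda$. For every pair define
$$b_e=\Big(\frac{g(|z_e|)}{g(s)|x_e|}\Big)^{1/2},\qquad\text{so that}\qquad\Phi:=\frac{F(z)}{g(s)}=\sum_e\tau_eb_e^2[x_e]_e.$$
By Lemma 6,
$$\frac{dz}{ds}=x+x'=\Phi+O(1/s).$$
Let $h_e=|z_e|-s\ge-C$. Then $b_e^2\lesssim e^{-h_e}$ and $|x_e|-1=h_e/s$. So $b$, $\Phi$, $x$ and $x'$ are bounded, and
$$b_e(|x_e|-1)=O(1/s).\tag{16}$$

**A Lyapunov function.** Let
$$J=\frac{|x|^2}2+\frac{V(z)}{sU(s)}.$$
By (5) and (16), $V(z)/U(s)=\Phi\cdot x+O(1/s)$. Using $\nabla V=-g(s)\Phi$ and $dU/ds=-g$, we find
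$$J'=x\cdot x'-\Phi\cdot(x+x')+\frac{V(z)}{U(s)}+O(1/s)=-|x'|^2+O(e^{-\lambda}).$$
Since $J$ is bounded, $\int^\infty|x'|^2\,d\lambda<\infty$ and $J$ has a limit $J_\infty$. Moreover,
$$I(\lambda):=e^{-\lambda}+\int_\lambda^\infty|x'|^2=J-J_\infty+O(e^{-\lambda}).$$

**Finite length.** Consider the polynomial
$$P(x,b)=\frac{|x|^2}2-\frac12\sum_e\tau_eb_e^2(|x_e|^2-1).$$
Along the trajectory, $\nabla_xP=x-\Phi$. Together with (16), this gives
$$P=J+O(e^{-\lambda}),\qquad|\nabla P|\lesssim|x'|+e^{-\lambda}.$$

The Łojasiewicz inequality [Ł] states that near any point $y_0$, a real analytic function satisfies $|P-P(y_0)|^\theta\le C|\nabla P|$ for some $\theta\in[\frac12,1)$. The trajectory lies in a compact set. Cover the part of $\{P=J_\infty\}$ in this set by finitely many such neighbourhoods. We obtain one $\theta\in[\frac12,1)$ such that $|P-J_\infty|^\theta\lesssim|\nabla P|$ along the trajectory for large $\lambda$. Hence
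$$I^\theta\lesssim|x'|+e^{-\lambda/2}\lesssim(-I')^{1/2},\qquad\text{and so}\qquad|x'|\le(-I')^{1/2}\lesssim-I'I^{-\theta}.$$
The last function is integrable. Thus $x$ converges to some $\omega$, and $D(\omega)=1$. By (2), $z/\ln t\to\omega$.

**Balance.** Choose $\lambda_n\to\infty$ along which $x'\to0$ and $b$ converges. Put $w_e=\tau_e\lim b_e^2$. By (16), $w_e=0$ unless $e$ is a contact. Passing to the limit in $x+x'=\Phi+o(1)$ gives (3).

For later use, note that along this sequence
$$|z_e|-s\ \text{ is bounded if }w_e\ne0,\qquad|z_e|-s\to+\infty\ \text{ if }w_e=0.\tag{17}$$

### 6.3. Sufficient conditions for regularity

Suppose first that $\liminf_{t\to\infty}|F(z)|/q>0$. By Lemma 6, $-\dot V=|F|^2+o(q^2)\asymp q^2$. Since $V\to0$,
$$q\gtrsim V\asymp\int_t^\infty q^2\gtrsim\int_t^\infty|\dot q|\ge q.$$
Thus $-\dot V\asymp V^2$ and $q\asymp V\asymp1/t$. The solution is regular.

Otherwise $F/q\to0$ along a sequence of times tending to infinity. Pass to a subsequence along which all the limits $w_e=\tau_e\lim g(|z_e|)/q$ exist. They are not all zero, and $|z_e|=D+O(1)$ when $w_e\ne0$.

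Take a nontrivial connected component of the graph $\{e:w_e\ne0\}$, and a vertex $k_0$ in it. On this component, a subsequence of $(z_k-z_{k_0})/D$ converges to a packing. Since $F/q\to0$, the weights $w$ form an admissible stress of this packing.

In case (iii), this packing is congruent to a part of the shape, which is a contradiction. In case (ii), all $w_e$ are nonnegative, while the scalar product of the stress equation with the configuration gives $\sum w_e=0$, again a contradiction. Case (i) follows from the next lemma.

**Lemma 9.** *In any dimension, a packing of at most six points is stress-free.*

*Proof.* Let $w$ be a stress. Call $e$ *active* if $w_e\ne0$, and discard the points that lie on no active edge. Let $n\le6$ points remain, with affine hull of dimension $r$. We have:

$(*)$ The active edges at any point are linearly dependent. In particular, a point and its active neighbours never form a regular simplex.

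Suppose $r\le2$. At a vertex of the convex hull, the active edges lie in an angle less than $180^\circ$ and are at least $60^\circ$ apart. By $(*)$ there are at least three of them. So the hull is a polygon with all angles at least $120^\circ$. It must be a hexagon with all angles equal to $120^\circ$, whose sides are active. This is the regular unit hexagon, which has only two contacts at each vertex, a contradiction. Hence $r\ge3$.

Let $\Omega$ be the symmetric $n\times n$ matrix with off-diagonal entries $-w_{ij}$ (zero for non-contacts) and zero row sums. It has no zero row. Its kernel contains the constants and the coordinate functions, so $\operatorname{rank}\Omega\le n-1-r\le2$. If the rank were $1$, all pairs would be active, contradicting $(*)$. So the rank is $2$, $n=6$ and $r=3$.

Write $\Omega_{ij}=\mathfrak b(v_i,v_j)$, with $v_i\in\mathbb R^2\setminus\{0\}$ and $\mathfrak b$ a nondegenerate symmetric form. Orthogonality for $\mathfrak b$ is an involution on the lines of $\mathbb R^2$. Group the points according to the orbit $\{\ell,\ell^\perp\}$ of the line $\ell=\mathbb Rv_i$. Points in different groups are joined by active edges. Within a group, the active edges form a disjoint union of complete graphs.

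If a group had at least five points, $(*)$ would fail at its points. So the points split into two unions of groups, $\mathcal A$ and $\mathcal B$, of sizes $(3,3)$ or $(2,4)$. All distances between $\mathcal A$ and $\mathcal B$ equal $1$. Hence their affine hulls are orthogonal, and each set lies on a sphere. Sizes $(3,3)$ would force $r\ge4$.

So $\mathcal A=\{a,a'\}$, and $\mathcal B$ consists of four points on a circle in the bisector plane, centred at the midpoint of $aa'$. The diameter of this circle exceeds $1$. If $b,b'\in\mathcal B$ are in contact, then $b-a$, $b-a'$ and $b-b'$ are therefore independent. By $(*)$, each $b$ has two active neighbours in $\mathcal B$, so $\mathcal B$ is a unit square.

The tangential, axial and radial components of the stress equation at the points of $\mathcal B$ show that the four sides have a common weight $w_0\neq0$, and that $w_{ba}=w_{ba'}=-w_0$ for all $b$. The axial component at $a$ then gives $w_0=0$, a contradiction. ∎

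This completes the proof of Theorem 2. The hexagon with its centre shows that Lemma 9 fails for seven points.

## 7. Applications

### The theorem of Côte and Du

Normalise their configuration so that $D(\omega)=1$. Their dynamical hypothesis, read with the sign that their examples satisfy, is $\sum_E\tau_e[\omega_e]_e=\gamma_0\omega$ for some $\gamma_0>0$. This is (3) with $\xi=(\ln\gamma_0)\omega$.

Their rigidity hypothesis implies that $\omega+hx$ is similar to $\omega$ for $x\in X$ and small $h$. So $\omega+hx$ has $|E|$ closest pairs, and these must be the pairs of $E$. Hence $\omega_e\cdot x_e$ is constant on $E$, and $X=\mathbb R\omega\oplus X_0$.

At $x=\omega$, the form in (N) equals $\sum w_e=|\omega|^2>0$. So Theorem 1(c) applies. Its proof gives $z=(s+\ln\gamma_0)\omega+O(\ln s/s)$, which is their expansion of the centres.

### Proof of Corollary 4

**Stars.** Take all weights equal to $1$ and apply Theorem 1(a). In the plane, the five-pointed stars near the regular one form a two-parameter family modulo rotations. Those with a symmetry form finitely many curves in this family, so most have none.

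**Boxes and interior rhombi.** Let $v_1,\dots,v_d$ be unit vectors. For $1\le j_i\le n_i$, put
$$\omega_j=\sum_i\Big(j_i-\frac{n_i+1}2\Big)v_i,\qquad \sigma_j=(-1)^{j_1+\dots+j_d}.$$
Assume that points which are not neighbours in the grid are at distance $>1$. Give the weight $j_i(n_i-j_i)/2$ to each edge along which $j_i$ increases to $j_i+1$. The identity
$$\tfrac12(j-1)(n-j+1)-\tfrac12j(n-j)=j-\tfrac{n+1}2$$
gives (3), so Theorem 1(a) applies. Orthonormal $v_i$ give item 3. The $2\times2$ grids give all rhombi with angles in $(60^\circ,120^\circ)$. A single row gives collinear shapes with error $O(\ln\ln t/\ln t)$ on the centres, compared with $O(1)$ in [CD].

**The endpoint rhombus.** Let $\Gamma$ be generated by the coordinate reflections. Then $X$ consists of positive centres $\pm r_1\mathbf e_1$ and negative centres $\pm r_2\mathbf e_2$. Put
$$\ell=\sqrt{r_1^2+r_2^2},\qquad k=\ell-s-\ln2,\qquad h=2r_1-\ell.$$
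Consider the tube $|k|\le\frac12$, $0\le h\le\sqrt s$, $r_2>0$, with coordinates $2k$ and $2h/\sqrt s-1$. In it, (12) gives
$$r_1'=\frac{2g(\ell)}{g(s)}\frac{r_1}\ell-\frac{g(2r_1)}{g(s)}+O(s^{-3}),\qquad r_2'=\frac{2g(\ell)}{g(s)}\frac{r_2}\ell+O(s^{-3}).$$
By (5),
$$k'=e^{-k}\big(1-\tfrac14e^{-h}\big)-1+o(1),\qquad h'=(1+o(1))e^{-k}\frac hs-\big(\tfrac34+o(1)\big)e^{-k-h}+O(s^{-3}).$$
The first coordinate is incoming, since $e^{-1/2}<1<\frac34e^{1/2}$. At $h=0$ we have $h'<0$. At $h=\sqrt s$ we have $h'>h/(2s)$, since $e^{-1/2}>\frac12$. So the second coordinate is outgoing. Lemma 7 gives a 4-soliton with $2r_1/\ell\to1$, which is the $60^\circ$ rhombus.

**The orthoplex.** Take the points $\pm\mathbf e_j/\sqrt2$ in $\mathbb R^5$, positive for $j\le3$ and negative for $j=4,5$. Let $\Gamma$ be the group of signed permutations preserving the two sets of axes. An element of $X$ multiplies the positive points by a number $x_+$ and the negative points by a number $x_-$.

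Take $\xi=(\ln4,0)$. The weights are then $-\frac14$ on the 12 contacts between positive points, $-1$ on the 4 contacts between negative points, and $\frac12$ on the 24 mixed contacts. Neighbours come in antipodal pairs, so (3) says that the weights at each point sum to $1$. Indeed $-\frac44+\frac42=1$ and $-2+\frac62=1$.

The form in (N) is
$$-3x_+^2-4x_-^2+3(x_++x_-)^2=6x_+x_--x_-^2,$$
which is nondegenerate. So Theorem 1(c) applies.

**Polygons and polyhedra.** For the $n$-gon with $n\ge7$ and for the dodecahedron, the circumradius exceeds the edge length, so the centre has no contact. These packings are stress-free, since the edges at each vertex are independent. The octahedron and the icosahedron are stress-free by Dehn's theorem [De], which says that the edge framework of a convex simplicial polyhedron carries no stress.

In every case, symmetry provides a constant positive solution $w$ of (3), and this is the only solution. By Theorems 1 and 2(iii), the packing is a shape if and only if every edge joins opposite signs. This is impossible for the three polyhedra, which have odd faces. For the polygon it means that $n$ is even and the signs alternate.

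**The four-dimensional cube with its centre.** The vertices are $\{\pm\frac12\}^4$. The contacts are the edges of the cube and the sixteen spokes. Consider a vertex with spoke weight $w_0$, and a cube edge $e$ at this vertex. Equation (3) gives $2w_e+w_0=1$, and the stress equation gives $2w_e+w_0=0$.

In both cases, adjacent vertices have equal spoke weights. For admissible weights these also have opposite signs, so they vanish. Hence there is no admissible stress, and the only admissible solution of (3) is $\frac12$ on the edges and $0$ on the spokes.

Suppose that a multi-soliton in $\mathbb R^4$ has this shape. By Theorem 2 and (17), there are arbitrarily large times at which every spoke is longer than the longest cube edge, whose length we call $\ell$.

Index the outer centres by $k\in\{0,1\}^4$, and let $z_c$ be the remaining centre. Let $\mathbb E_\pi$ denote expectation when the $k_i$ are independent Bernoulli variables with parameters $\pi_i$. As $t\to\infty$, the map $\pi\mapsto\mathbb E_\pi z_k/s$ converges uniformly on $[0,1]^4$ to an affine isometry sending the midpoint to $0$. Also $z_c/s\to0$. By Brouwer's theorem, for large $t$ there is $\pi$ with $\mathbb E_\pi z_k=z_c$.

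The variance of a function of independent variables is at most the sum of the expected variances in each variable (the Efron–Stein inequality). Therefore
$$\mathbb E_\pi|z_k-z_c|^2\le\sum_{i=1}^4\pi_i(1-\pi_i)\,\ell^2\le\ell^2.$$
So some spoke has length at most $\ell$, a contradiction. ∎
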